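# A short proof of the Deb–Nureliyan–Shamovich theorem on coinvariant subspaces of the Drury–Arveson space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deb, Nureliyan and Shamovich proved that the joint spectrum maps the space of $n$-dimensional coinvariant subspaces of the Drury–Arveson space continuously onto the symmetrized polyball, and that it is a homeomorphism over the configuration space of $n$ distinct points. We give a one-page proof using a trace identity, the Leibniz rule and the Gram matrix formula for a projection. The proof extends to infinitely many variables. We also shorten the proof of their theorem on Cowen–Douglas tuples.

## 1. The theorem and its background

Let $d,n\ge1$, and let $\mathbb B$ be the open unit ball of $\mathbb C^d$. The Drury–Arveson space $H=H^2_d$ is the Hilbert space of holomorphic functions on $\mathbb B$ with reproducing kernel
$$k_w(z)=\frac1{1-\langle z,w\rangle}.$$
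The monomials form an orthogonal basis, with $\|z^\alpha\|^2=\alpha!/|\alpha|!$, and polynomials are multipliers [1]. Write $M_f$ for multiplication by a multiplier $f$, and put $M_j=M_{z_j}$. Recall that $M_f^*k_w=\overline{f(w)}k_w$.

A subspace is *coinvariant* if it is invariant under every $M_f^*$. Let $\mathbb P_{d,n}$ be the set of orthogonal projections onto $n$-dimensional coinvariant subspaces, with the norm topology. Let $\mathbb P^0_{d,n}$ consist of those whose range is spanned by $n$ distinct kernels.

The *symmetrized polyball* $\mathbb X_{d,n}=\mathbb B^n/S_n$ is the set of multisets $[x_1,\dots,x_n]$ of points of $\mathbb B$, with the metric
$$d_s([x],[y])=\min_{\sigma\in S_n}\max_i\rho(x_i,y_{\sigma(i)}).$$
Here $\rho$ is the pseudohyperbolic metric, which induces the usual topology on $\mathbb B$. Thus a sequence converges to $[x]$ exactly when its terms can be ordered so as to converge to $x$ in $\mathbb B^n$. Let $\mathbb X^0_{d,n}$ consist of the multisets with no repeated point.

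For $P\in\mathbb P_{d,n}$, put $T_j=PM_j|_{PH}$. These operators commute, since $T_j^*=M_j^*|_{PH}$. Define $\Psi(P)$ to be the multiset of joint eigenvalues of $T=(T_1,\dots,T_d)$, each counted with the dimension of its joint generalized eigenspace.

The following is the main theorem of [3]. It is Theorem A there, in the full form given by Theorems 3.6 and 4.4.

**Theorem 1 (Deb–Nureliyan–Shamovich).** *The map $\Psi$ is a continuous surjection of $\mathbb P_{d,n}$ onto $\mathbb X_{d,n}$. Moreover, $\Psi^{-1}(\mathbb X^0_{d,n})=\mathbb P^0_{d,n}$, and $\Psi$ restricts to a homeomorphism $\mathbb P^0_{d,n}\to\mathbb X^0_{d,n}$.*

### Previous work

The only proof of Theorem 1 that I know of is the original one. The table compares it with the proof below.

| Assertion | Tools in [3] | Tools here |
|---|---|---|
| The spectrum lies in the open ball | Popescu's similarity theorem for pure row contractions | A geometric series |
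| $\Psi$ is continuous | Elsner's perturbation bound, the Košir–Plestenjak stability theorem for root subspaces, and nearby isometries onto nearby subspaces | A trace identity |
| $\Psi$ is onto | Sums of spaces spanned by derivatives of kernels | The same vectors, adjoined one at a time |
| The inverse is continuous | Alpay–Kaptanoğlu Blaschke products, Voiculescu's unitaries on the full Fock space, a convergent choice of unitary factors, and the Dixmier–Douady comparison of strong and norm topologies | The formula $P=K(K^*K)^{-1}K^*$ |

More recently, Das, Kumar and Sau [2, §2] gave a short proof of the continuity of joint eigenvalues of commuting matrices, using triangularization and compactness of the unitary group. Their argument could replace the perturbation theory in the second row, once the varying spaces $PH$ are identified with $\mathbb C^n$ by convergent isometries. It does not address the other rows.

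### What is new

The contribution is the proof in Section 2. Both directions of the homeomorphism come from formulas on the fixed space $H$:
$$\sum_i q(x_i)=\operatorname{tr}(PM_q),\qquad P=K(K^*K)^{-1}K^*.$$
No convergent bases, root subspaces or inner multipliers have to be chosen. No result of [2] or [3] is used.

The ingredients are classical. In particular, the link between traces of commuting matrices and symmetric products is familiar from invariant theory; see [5, 6].

Section 3 extends Theorem 1 to $d=\infty$, a case for which the authors of [3, end of §5] note that their methods would need refinement. Section 4, which is independent of Theorem 1, shortens the proof of their Theorem B. Their Theorem C, an application of the general theory of proper group actions, is not discussed.

## 2. Proof of Theorem 1

We use two elementary facts.

**(T)** Commuting operators on a finite-dimensional complex space have a simultaneous triangular form. In any such form, the diagonals list the joint eigenvalues, with the multiplicities defined above. Passing to adjoints conjugates this list.

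**(I)** If $F\subset\mathbb C^d$ is finite and $a\in F$, some polynomial equals $1$ at $a$ and $0$ on the rest of $F$. Indeed, for each $b\in F\setminus\{a\}$ choose $j$ with $a_j\ne b_j$, and multiply the factors $(z_j-b_j)/(a_j-b_j)$.

### Step 1. The spectrum lies in the ball

Suppose that $0\neq h\in H$, $w\in\mathbb C^d$, and $M_j^*h=\bar w_jh$ for all $j$. Then $\langle h,z^\alpha\rangle=\bar w^\alpha h(0)$, so
$$h=h(0)\sum_\alpha\frac{|\alpha|!}{\alpha!}\,\bar w^\alpha z^\alpha,\qquad \|h\|^2=|h(0)|^2\sum_{m\ge0}|w|^{2m}.\tag{1}$$
Hence $|w|<1$ and $h=h(0)k_w$.

Now let $\Psi(P)=[x_1,\dots,x_n]$. By (T), each $\bar x_i$ is a joint eigenvalue of the operators $M_j^*|_{PH}$. Therefore
$$x_i\in\mathbb B\quad\text{and}\quad k_{x_i}\in PH\qquad(1\le i\le n).\tag{2}$$

### Step 2. Continuity

For a polynomial $q$, coinvariance gives $PM_q|_{PH}=q(T)$. By (T),
$$\operatorname{tr}(PM_q)=\sum_{i=1}^n q(x_i).\tag{3}$$
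Let $P_m\to P$ in $\mathbb P_{d,n}$. Since $P_m-P$ has rank at most $2n$,
$$|\operatorname{tr}(P_mM_q)-\operatorname{tr}(PM_q)|\le 2n\,\|P_m-P\|\,\|M_q\|\longrightarrow0.$$

Order each multiset $\Psi(P_m)$ arbitrarily. Any subsequence of the resulting $n$-tuples has a further subsequence converging to some $(y_1,\dots,y_n)\in\overline{\mathbb B}^{\,n}$. By (3),
$$\sum_i q(y_i)=\sum_i q(x_i)\qquad\text{for every polynomial }q.$$
Taking $q$ from (I), with $F=\{x_1,\dots,x_n,y_1,\dots,y_n\}$, shows that each point occurs equally often among the $x_i$ and the $y_i$. So $[y]=[x]$.

Thus every subsequence of $\Psi(P_m)$ has a further subsequence converging to $\Psi(P)$, and so $\Psi(P_m)\to\Psi(P)$.

### Step 3. Surjectivity

Let $E$ be a finite-dimensional coinvariant subspace and let $a\in\mathbb B$. By Cauchy's estimates, the functional $g\mapsto\partial^\alpha g(a)$ is bounded on $H$. Let $k_a^\alpha\in H$ represent it.

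These vectors are linearly independent, as one sees by testing against the polynomials $(z-a)^\beta$. So they do not all lie in $E$. Choose $v=k_a^\alpha\notin E$ with $|\alpha|$ minimal. For every multiplier $f$, the Leibniz rule gives
$$M_f^*v=\sum_{\beta\le\alpha}\binom\alpha\beta\,\overline{\partial^{\alpha-\beta}f(a)}\;k_a^\beta\ \in\ \overline{f(a)}\,v+E.$$
Hence $E+\mathbb Cv$ is coinvariant. By (T), its multiset is that of $E$ with one more copy of $a$. Starting from $E=\{0\}$ and repeating this $n$ times produces any prescribed element of $\mathbb X_{d,n}$.

### Step 4. The inverse

Let $x_1,\dots,x_n\in\mathbb B$ be distinct. The kernels $k_{x_i}$ are linearly independent by (I). Since $M_f^*k_{x_i}=\overline{f(x_i)}k_{x_i}$, their span is coinvariant, and the projection $P_x$ onto it satisfies $\Psi(P_x)=[x]$. By (2), it is the only preimage of $[x]$. Thus $\Psi^{-1}(\mathbb X^0_{d,n})=\mathbb P^0_{d,n}$, and $\Psi$ maps this set bijectively onto $\mathbb X^0_{d,n}$.

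Define $K_x:\mathbb C^n\to H$ by $K_xc=\sum_i c_ik_{x_i}$. This operator is injective, and the projection onto its range is
$$P_x=K_x(K_x^*K_x)^{-1}K_x^*.$$
The map $w\mapsto k_w$ is norm continuous, because
$$\|k_w-k_v\|^2=k_w(w)-2\operatorname{Re}k_w(v)+k_v(v).$$
So $K_x$, and with it $P_x$, depends norm continuously on $x$. The inverse $[x]\mapsto P_x$ is therefore continuous. ∎

## 3. Two complements

### Naturality

Identity (3) holds with any multiplier $f$ in place of $q$. To see this, apply (T) to the whole commuting family $M_f^*|_{PH}$, whose joint eigenvectors are multiples of kernels by Step 1.

For each $\varphi\in\operatorname{Aut}(\mathbb B)$ there is a unitary $W$ on $H$ with $WM_fW^*=M_{f\circ\varphi}$ for all multipliers $f$ [4, §9]. Then $W^*PW\in\mathbb P_{d,n}$, and
$$\operatorname{tr}(W^*PWM_q)=\operatorname{tr}(PM_{q\circ\varphi})=\sum_iq(\varphi(x_i)).$$
By (I), $\Psi(W^*PW)=[\varphi(x_1),\dots,\varphi(x_n)]$. Thus $\Psi$ is equivariant under $\operatorname{Aut}(\mathbb B)$ on all of $\mathbb P_{d,n}$.

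### Infinitely many variables

For $d=\infty$, let $\mathbb B$ be the open unit ball of $\ell^2$ with its norm topology. Multi-indices are finitely supported, and each polynomial involves finitely many variables. The other definitions are unchanged.

**Theorem 2.** *Theorem 1 holds for $d=\infty$.*

*Proof.* Facts (T) and (I) and Steps 1, 3 and 4 apply unchanged. In Step 1, formula (1) also shows that the sequence $w$ belongs to $\ell^2$.

In Step 2, use weak sequential compactness of the closed ball. After passing to a subsequence and relabelling, the points of $\Psi(P_m)$ converge weakly to those of $\Psi(P)$. It remains to obtain norm convergence along a further subsequence.

Let $w^{(m)}\to w$ be one of these $n$ weakly convergent sequences. By (2), the unit vector $u_m=k_{w^{(m)}}/\|k_{w^{(m)}}\|$ lies in $P_mH$. Hence
$$\|u_m-Pu_m\|\le\|P_m-P\|\to0.$$
Since $PH$ is finite-dimensional, a subsequence of $(u_m)$ converges in norm to a unit vector $u$. It satisfies $M_j^*u=\bar w_ju$ for all $j$. By (1), along this subsequence,
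$$1-|w^{(m)}|^2=|u_m(0)|^2\longrightarrow|u(0)|^2=1-|w|^2.$$
Weak convergence together with convergence of norms gives norm convergence. ∎

## 4. The Cowen–Douglas theorem

Let $2\le d<\infty$. Let $p$ be a homogeneous polynomial of degree $n\ge1$ with $p(0,\dots,0,1)\ne0$, and normalize this value to $1$. Then $p(\lambda,\cdot)$ is monic of degree $n$ for every $\lambda\in\mathbb C^{d-1}$. Put
$$U=\{\lambda\in\mathbb C^{d-1}:(\lambda,\mu)\in\mathbb B\text{ for every root }\mu\text{ of }p(\lambda,\cdot)\}.$$
This subset of the unit ball of $\mathbb C^{d-1}$ contains $0$. It is open by continuity of roots and star-shaped by homogeneity.

Let $Q=(pH)^\perp$, let $P_Q$ be the projection onto $Q$, and put $S_j=P_QM_j|_Q$. Define
$$R_\lambda:Q^{d-1}\to Q,\qquad R_\lambda(h_1,\dots,h_{d-1})=\sum_{j<d}(S_j-\lambda_j)h_j.$$

**Theorem 3 ([3, Theorem B]).** *The tuple $(S_1^*,\dots,S_{d-1}^*)$ is in the Cowen–Douglas class of rank $n$ over $\{\bar\lambda:\lambda\in U\}$. That is, $R_\lambda^*$ has closed range and $n$-dimensional kernel for every $\lambda\in U$, and these kernels span a dense subspace of $Q$.*

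As in [3], we divide successively at the roots of $p(\lambda,\cdot)$ and describe the kernels by derivatives. Keeping the remainders in the division gives the closed range and the dimension bound together, with no case distinction. The proof in [3, §6] assumes that $p$ has no repeated factor; this one does not.

*Proof.* **Division.** We first recall the standard solution of Gleason's problem in $H$. We have $M_j^*1=0$ and $M_jM_j^*z^\alpha=(\alpha_j/|\alpha|)z^\alpha$ for $\alpha\ne0$. So $\sum_jM_jM_j^*g=g-g(0)$ for all $g\in H$. In particular, $\|\sum_ja_jM_j^*\|\le|a|$.

Given $a\in\mathbb B$ and $f\in H$, put $g=(I-\sum_ja_jM_j^*)^{-1}f$. Then
$$f=g(0)+\sum_{j=1}^d(z_j-a_j)M_j^*g.\tag{4}$$

Fix $\lambda\in U$, and list the roots of $p(\lambda,\cdot)$ with multiplicity as $\mu_1,\dots,\mu_n$. Let $N=\sum_{j<d}(z_j-\lambda_j)H$, with no closure taken. By (4),
$$H=\mathbb C+N+(z_d-\mu_i)H\qquad(1\le i\le n).$$
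Substituting these identities into one another gives
$$H=L+N+p(\lambda,z_d)H=L+N+pH,\qquad L=\operatorname{span}\{1,z_d,\dots,z_d^{n-1}\}.$$
The second equality holds because $p-p(\lambda,z_d)$ lies in the polynomial ideal generated by the $z_j-\lambda_j$, $j<d$.

Applying $P_Q$ and using $P_QM_j=S_jP_Q$, we obtain $Q=P_QL+\operatorname{ran}R_\lambda$. An operator range of finite codimension is closed. Hence $R_\lambda$ and $R_\lambda^*$ have closed range, and $\dim\ker R_\lambda^*\le n$.

**The kernels.** Consider the $n$ functionals $f\mapsto\partial_d^{\,\ell}f(\lambda,\mu)$, where $\mu$ is a root of $p(\lambda,\cdot)$ and $\ell\ge 0$ is less than its multiplicity. They annihilate $pH$ and $N$, so their representing vectors lie in $\ker R_\lambda^*$. They are linearly independent by one-variable Hermite interpolation. These vectors therefore form a basis of $\ker R_\lambda^*$.

**Density.** Let $f\in Q$ be orthogonal to all these kernels. Then $f(\lambda,\cdot)/p(\lambda,\cdot)$ has only removable singularities for each $\lambda\in U$. For $\lambda$ near $0$, the disc $\{\lambda\}\times\{|t|\le\frac12\}$ lies in $\mathbb B$, and all roots of $p(\lambda,\cdot)$ have modulus less than $\frac12$. Thus $f=pg$ near the origin, where
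$$g(\lambda,t)=\frac1{2\pi i}\int_{|\zeta|=1/2}\frac{f(\lambda,\zeta)}{p(\lambda,\zeta)}\,\frac{d\zeta}{\zeta-t}$$
is jointly holomorphic.

Since $p$ is homogeneous, every homogeneous term of $f$ is then a polynomial multiple of $p$. The homogeneous expansion of $f$ converges in $H$, so $f\in\overline{pH}\cap Q=\{0\}$. ∎
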